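\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\ball}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Piercing translates of a convex body:\\ three points per disjoint translate are not enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim, Nakprasit, Pelsmajer and Skokan (2006) asked whether every family of translates of a centrally symmetric planar convex body can be pierced by $3\nu$ points, where $\nu$ is the largest number of pairwise disjoint members. We show that the answer is no for every strictly convex centrally symmetric body, and that the bound also fails on a dense open set of planar convex bodies.

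For the circular disk we construct a family with no $13$ pairwise disjoint members that cannot be pierced by $36$ points. This improves the lower bound $3$ on the ratio of the piercing number to the packing number, which goes back to Gr\"unbaum (1959).
\end{abstract}

\bigskip
\noindent\textbf{keywords}: piercing number; Gallai-type problem; unit disk; normed plane

\section{Introduction}\label{sec.intro}

Let $\F$ be a finite family of sets in the plane. Its \emph{piercing number} $\tau(\F)$ is the least size of a set of points that meets every member of $\F$. Its \emph{packing number} $\nu(\F)$ is the largest number of pairwise disjoint members. For a convex body $K\subset\R^2$, that is, a compact convex set with non-empty interior, put
\[
 \alpha(K)=\sup_{\F}\frac{\tau(\F)}{\nu(\F)},
\]
where $\F$ ranges over the non-empty finite families of translates of $K$.

For the disk, our result (see Section~\ref{sec.results} for other bodies) reads as follows.

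\begin{theorem}\label{thm.front}
There is a finite family $\F$ of congruent closed disks with
\[
 \nu(\F)\le 12\qquad\text{and}\qquad \tau(\F)\ge 37.
\]
In particular, $\alpha(K)\ge 37/12$ when $K$ is a disk.
\end{theorem}

The case $\nu=1$ is classical. Three points pierce any family of pairwise intersecting congruent disks \cite{HD}, and Gr\"unbaum \cite{Gr} showed that two may not suffice. Karasev \cite{Ka} proved that three points suffice for pairwise intersecting translates of any planar convex body.

Kim, Nakprasit, Pelsmajer and Skokan \cite{KNPS} asked whether this extends to all values of $\nu$ when the body is centrally symmetric, that is, whether
\begin{equation}\label{eq.question}
 \tau(\F)\le 3\nu(\F)
\end{equation}
for every family of its translates. They proved $\tau\le6\nu-3$ for such families, and confirmed (\ref{eq.question}) for congruent disks with $\nu=2$. Dumitrescu and Jiang \cite{DJ} restated the question, proved (\ref{eq.question}) for centrally symmetric hexagons, and improved the general bound in the symmetric case to $\tau\le 4\nu-1$; see also the tables in \cite{CS}. As far as we know, no planar convex body with $\alpha(K)>3$ has been found before. Theorem~\ref{thm.front} answers the question in the negative.

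The main device of the proof is a family of pairwise intersecting translates that can be attached to a given family so that the piercing number grows by three, although the new members intersect some of the old ones. These intersections are then used to restrict the packings.

We state the general results in Section~\ref{sec.results} and describe the construction informally in Section~\ref{sec.outline}. Sections~\ref{sec.cover}--\ref{sec.general} contain the proofs.

\section{Main results}\label{sec.results}

A convex body is \emph{strictly convex} if its boundary contains no segment, and \emph{smooth} if it has a unique supporting line at each boundary point. The disk is far from being the only body for which (\ref{eq.question}) fails.

\begin{theorem}\label{thm.main}
Let $K\subset\R^2$ be a strictly convex body which is centrally symmetric or smooth. Then there is a finite family $\F$ of translates of $K$ with
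\[
 \tau(\F)\ge3\nu(\F)+1.
\]
\end{theorem}

Strict convexity cannot simply be dropped, since (\ref{eq.question}) holds for parallelograms and centrally symmetric hexagons \cite{DJ}. However, the bodies that satisfy (\ref{eq.question}) are exceptional.

\begin{corollary}\label{cor.dense}
The bodies $K$ with $\alpha(K)\le3$ form a nowhere dense set in the Hausdorff metric, both among all planar convex bodies and among the centrally symmetric ones. Moreover, $\alpha(K)\ge37/12$ for all $K$ sufficiently close to a disk, and hence for all regular polygons with sufficiently many sides.
\end{corollary}

Place copies of the family from Theorem~\ref{thm.front} and of Gr\"unbaum's example far from each other. Both $\tau$ and $\nu$ are additive under this operation, so no additive constant can repair (\ref{eq.question}).

\begin{corollary}\label{cor.all}
For every $n\ge1$ there is a finite family of congruent disks with $\nu\le n$ and $\tau\ge 3n+\lfloor n/12\rfloor$.
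\end{corollary}

We do not determine $\alpha(K)$ exactly. For the disk it now lies in $[37/12,4]$.

\section{Obstacles, the construction and a plan of the proofs}\label{sec.outline}

Represent each translate by a point. Then $\tau$ is the number of translates of $-K$ needed to cover these points. The number $\nu$ is the independence number of their distance graph, in which two points are joined if their distance is at most $1$ in a suitable norm.

By Karasev's theorem, every clique of this graph can be covered by three translates. So (\ref{eq.question}) holds whenever the graph can be partitioned into $\nu$ cliques, in particular whenever it is perfect. A counterexample needs enough edges to lower the independence number. The difficulty is that an edge usually lets one translate cover both of its ends, and this lowers $\tau$ as well.

We start with a chain of \emph{diamonds}, each made of two equilateral triangles of side $1$, joined tip to tip. Such chains are familiar from the Moser spindle \cite{MM}, and related configurations give minimum-distance graphs with small independence number; see Pach and T\'oth \cite{PT} and the earlier examples of Chung, Graham and Pach reported there. A chain of $m$ diamonds has $3m+1$ vertices. If there are no unintended edges, its only independent set of size $m+1$ is the set of tips.

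The vertices themselves can be covered two at a time. We therefore replace them by small clusters, chosen so that $3m+1$ translates are needed. The clusters grow rapidly along the chain, so each diamond can treat its first tip as a single point.

This hierarchy of scales prevents us from simply closing the chain into a cycle. Instead we add one more clique, the \emph{lock}. It costs three more translates, and each of its points is adjacent to one of three prescribed tips. Thus it does not raise the independence number, and we obtain $\tau\ge3m+4$ and $\nu\le m+1$. It remains to lead a chain through the three prescribed points without creating unintended edges.

Section~\ref{sec.cover} contains the basic facts about coverings, and Section~\ref{sec.angles} those about normed planes. The clusters and the lock are built in Section~\ref{sec.clusters} and assembled in Section~\ref{sec.chains}. An explicit chain in Section~\ref{sec.euclid} proves Theorem~\ref{thm.front}. In Section~\ref{sec.general} we find a chain in every strictly convex plane and prove Theorem~\ref{thm.main}; that section does not use the numerical data of Section~\ref{sec.euclid}.

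\section{Covering by plates}\label{sec.cover}

From now on $K$ is as in Theorem~\ref{thm.main}. Distances are measured in the norm $\|\cdot\|$ with unit ball $K-K$. This norm is strictly convex, because a sum of two strictly convex bodies is strictly convex. We write $\ball(x,r)$ for a closed ball. A set is \emph{within $\eps$} of another if each of its points is at distance at most $\eps$ from the other set.

A translate of $-K$ is called a \emph{plate}. Plates have diameter $1$. For a bounded set $X$, let $\tau(X)$ be the least number of plates that cover $X$. Call a set \emph{independent} if its pairwise distances exceed $1$, and let $\nu(X)$ be the largest size of an independent subset of $X$.

The translates $K+x$ and $K+y$ intersect exactly when $\|x-y\|\le1$, and $z\in K+x$ exactly when $x\in z-K$. So for finite $X$, the numbers $\tau(X)$ and $\nu(X)$ are the piercing and packing numbers of $\{K+x:x\in X\}$.

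A \emph{supporting functional} at $v\ne0$ is a linear functional $f$ of norm $1$ with $f(v)=\|v\|$.

\begin{lemma}\label{lem.chord}
A plate that contains a point $x$ contains at most one point at distance $1$ from $x$.
\end{lemma}

\begin{proof}
Let $x,y$ lie in a plate $D$, with $\|y-x\|=1$. If $K$ is centrally symmetric, then $D$ is a ball of radius $1/2$. By strict convexity its centre is $(x+y)/2$, and this determines $y$.

If $K$ is smooth, let $f$ be a supporting functional at $y-x$. As $D-D$ is the unit ball, the minimum of $f$ on $D$ is attained at $x$ and the maximum at $y$. By smoothness $x$ determines $f$, and by strict convexity $f$ determines $y$.
\end{proof}

\begin{lemma}[Stability]\label{lem.stable}
For every compact set $X$ there is $\delta>0$ such that $\tau(Y)\ge\tau(X)$ whenever $Y$ is bounded and $X$ is within $\delta$ of $Y$. In particular, $X$ has a finite subset with the same value of $\tau$.
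\end{lemma}

\begin{proof}
Otherwise, for every $n$, the set $X$ is within $1/n$ of a union of $\tau(X)-1$ plates. We may assume that all these plates are at distance at most $1$ from $X$. Along a subsequence they converge. The limit plates are closed, so they cover $X$, a contradiction. For the last claim, take a finite $\delta$-net in $X$.
\end{proof}

\begin{lemma}[Gluing]\label{lem.glue}
Let $X$ and $Z$ be compact sets, and let $T_1,\dots,T_k$ be non-empty subsets of $X$, each contained in a plate. Suppose that
\begin{enumerate}[(i)]
\item every point of $X\setminus\bigcup_i T_i$ is at distance more than $1$ from $Z$;
\item $\tau(Z\cup\{x_1,\dots,x_k\})\ge k+3$ for all $x_1\in T_1,\dots,x_k\in T_k$.
\end{enumerate}
Then $\tau(X\cup Z)\ge\tau(X)+3$.
\end{lemma}

\begin{proof}
In a cover of $X\cup Z$, let $\mathcal D$ be the set of plates that meet $Z$, and let $\mathcal O$ be the set of the others. Suppose that exactly $j$ of the sets $T_i$ meet a plate of $\mathcal D$.

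By (i), the plates of $\mathcal O$ and $j$ further plates cover $X$, so $|\mathcal O|\ge\tau(X)-j$. The plates of $\mathcal D$ and $k-j$ further plates cover $Z$ and a point of every $T_i$, so $|\mathcal D|\ge j+3$ by (ii). Add the two inequalities.
\end{proof}

\section{Angles in a strictly convex plane}\label{sec.angles}

We parametrize the unit circle $S$ of the norm so that equilateral triangles are equiangular. This is the angular measure of Brass \cite{Br}; see also \cite[Section~7]{Sw}. We include the short proof for the strictly convex case. In the Euclidean plane one can take $e(s)=(\cos\frac{\pi s}3,\sin\frac{\pi s}3)$.

\begin{lemma}\label{lem.angle}
There is a homeomorphism $e:\R/6\Z\to S$ such that
\[
 e(s+1)=e(s)+e(s+2),\qquad e(s+3)=-e(s),
\]
and, for $0\le r\le3$, the distance $\|e(s+r)-e(s)\|$ is less than, equal to or greater than $1$ according as $r<1$, $r=1$ or $r>1$.
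\end{lemma}

\begin{proof}
Let $u,v,w$ be distinct points, in this order, on a half of $S$ that starts at $u$. The segments $[0,v]$ and $[u,w]$ meet in a point $c$. By strict convexity $\|u-v\|<\|u-c\|+\|c-v\|$. Also $\|w\|\le\|w-c\|+\|c\|$. Adding these gives $\|u-v\|<\|u-w\|$.

So there is a unique $Ru\in S$ with $\|Ru-u\|=1$ and $\det(u,Ru)>0$. The map $R$ is continuous, since its graph is closed. The vector $Ru-u$ has the defining properties of $R^2u$, and therefore $R^3u=-u$. Thus $R$ is a homeomorphism of $S$ without fixed points, and it preserves orientation.

Fix $u\in S$. The points $u,Ru,\dots,R^5u$ cut $S$ into six arcs that $R$ permutes cyclically. Map $[0,1]$ homeomorphically onto the first arc, starting at $u$, and extend by $e(s+1)=Re(s)$.
\end{proof}

Let $f_s$ be a supporting functional at $e(s)$. A line meets $S$ in at most two points, so
\begin{equation}\label{eq.mono}
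\begin{gathered}
 r\mapsto f_s(e(r))\text{ is strictly increasing on }[s-3,s]\\
 \text{and strictly decreasing on }[s,s+3].
\end{gathered}
\end{equation}

\begin{lemma}\label{lem.cone}
Let $k\ge2$ and let $s_1,\dots,s_k$ lie in a closed interval of length $2$. Then $\|e(s_1)+\dots+e(s_k)\|>1$, unless $k=2$ and $|s_1-s_2|=2$.
\end{lemma}

\begin{proof}
Let $|s-s'|\le2$ and $v=e(s)+e(s')=e(s)-e(s'+3)$. By Lemma~\ref{lem.angle}, $\|v\|\ge1$, with equality only if $|s-s'|=2$. A supporting functional $f$ at $v$ satisfies $f(e(s))=\|v\|-f(e(s'))\ge0$. Hence
\[
 \|\lambda e(s)+e(s')\|\ge\|v\|\qquad\text{for all }\lambda\ge1.
\]
The lemma is trivial if all the $s_i$ are equal, so assume $s_1\ne s_2$. Then each partial sum with at least two terms has the form $\lambda e(s)$, with $s$ in the interior of the interval. The claim follows by adding the terms one at a time.
\end{proof}

Take three points at pairwise distance $1$. Join each two of them by the shorter arc of the unit circle centred at the third. We call the union of the three arcs the \emph{Reuleaux triangle} on these points. The next fact is well known.

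\begin{lemma}\label{lem.reuleaux}
A Reuleaux triangle has diameter $1$.
\end{lemma}

\begin{proof}
For two points of the same arc use Lemma~\ref{lem.angle}. Let $y,y'$ lie on the arcs with distinct centres $v,v'$. Each of the segments $[v,y]$ and $[v',y']$ starts at a vertex of the straight triangle and meets the opposite side, so the two segments intersect. The triangle inequality gives $\|y-y'\|+\|v-v'\|\le\|y-v\|+\|y'-v'\|=2$.
\end{proof}

\section{Three clusters and the lock}\label{sec.clusters}

Put $d(s)=e(s)+e(s+1)$. A \emph{diamond of type $s$} has four vertices: the first \emph{tip} $x$, the second tip $x+d(s)$, and the two \emph{side vertices} $x+e(s)$ and $x+e(s+1)$. The tips are at distance more than $1$, and the other five distances equal $1$. Exchanging the tips turns type $s$ into type $s+3$.

We fix the diamond of type $0$ with vertices
\begin{equation}\label{eq.core}
 p=-d(0),\qquad a=-e(0),\qquad b=-e(1),\qquad t=0.
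\end{equation}
For small $\eta>0$ let
\[
 t_a=a+e(-\eta),\qquad t_b=b+e(1+\eta).
\]
These points are close to $t$ and lie on the Reuleaux triangle on $t,a,b$, on the arcs centred at $a$ and at $b$ respectively.

The following construction is the heart of the paper. It uses the kind of configuration near the corners of a Reuleaux triangle that shows that pairwise intersecting disks may need three points (cf.\ \cite{Gr}), but it does so twice, at different scales.

\begin{lemma}\label{lem.clusters}
For every $\eps>0$ there are $\eta\in(0,\eps)$, a vector $w$, and compact sets $A\subset\ball(a,\eps)$ and $B\subset\ball(b,\eps)$ such that $T=w+\{t,t_a,t_b\}$ lies in $\ball(t,\eps)$ and
\begin{enumerate}[(i)]
\item $\diam(\{p\}\cup A\cup B)\le1$;
\item $\|x-y\|<1$ for all $x\in T$ and $y\in A\cup B$;
\item $\tau(\{p\}\cup A\cup B\cup T)\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.chord}, no plate contains three of the points $p,a,b,t$. Also no plate contains both $p$ and $t$. By Lemma~\ref{lem.stable} we may assume that $\eps<1/4$ is so small that every ball of radius $\eps$ lies in a plate, and
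\begin{enumerate}
\item[(P0)] no plate meets three of the balls of radius $\eps$ about $p,a,b,t$, and no plate meets both $\ball(p,\eps)$ and $\ball(t,\eps)$.
\end{enumerate}
We make three choices, each on a finer scale than the one before.

\emph{First scale.} On the open arc from $a$ to $b$ centred at $t$, choose points $a'\in\ball(a,\eps)$ and $b'\in\ball(b,\eps)$. By Lemma~\ref{lem.angle}, each of them is at distance less than $1$ from each of $a,b,a',b'$.

They are also at distance less than $1$ from $p=a+b$. Indeed, write $a'=\lambda a+\mu b$ with $\lambda,\mu>0$. Strict convexity gives $\lambda+\mu>1$. The identity $(\lambda+\mu)a=a'+\mu(a-b)$ gives $\lambda\le1$, and similarly $\mu\le1$. So $\|p-a'\|\le2-\lambda-\mu<1$. The same argument applies to $b'$.

By Lemma~\ref{lem.chord}, neither $\{t,a,a'\}$ nor $\{t,b,b'\}$ lies in a plate. By stability there is $\delta\in(0,\eps)$ such that
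\begin{enumerate}
\item[(P1)] a plate that contains $\{a,a'\}$ or $\{b,b'\}$ misses $\ball(t,\delta)$.
\end{enumerate}

\emph{Second scale.} Choose $\eta\in(0,\eps)$ so that $T^0=\{t,t_a,t_b\}$ lies in $\ball(t,\delta/2)$. By Lemma~\ref{lem.chord}, neither $T^0\cup\{a\}$ nor $T^0\cup\{b\}$ lies in a plate.

Let $x\in T^0$, $y\in\{a,a',b,b'\}$ and $c=(a+b)/2$. We have $\|x-y\|\le1$ by Lemma~\ref{lem.reuleaux}, and $\|x+c-y\|\le\frac12+2\eps<1$. By convexity $\|x+\kappa c-y\|<1$ for $0<\kappa\le1$. Put $w=\kappa c$ and $T=w+T^0$, with $\kappa>0$ so small that $T\subset\ball(t,\delta)$ and, by stability, neither $T\cup\{a\}$ nor $T\cup\{b\}$ lies in a plate.

\emph{Third scale.} Let $A_0$ and $B_0$ be the intersections of the Reuleaux triangle on $p,a,b$ with $\ball(a,\delta')$ and $\ball(b,\delta')$. Choose $\delta'\in(0,\eps)$ so small that all distances between $A_0\cup B_0$ and $T\cup\{a',b'\}$ are less than $1$ and, by stability,
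\begin{enumerate}
\item[(P2)] a plate that contains $T$ misses $A_0\cup B_0$.
\end{enumerate}
Set $A=A_0\cup\{a'\}$ and $B=B_0\cup\{b'\}$. Then (ii) holds, and (i) follows from Lemma~\ref{lem.reuleaux} and the distances checked above. Next we show that
\begin{enumerate}
\item[(P3)] $\tau(\{p\}\cup A_0\cup B_0)\ge3$.
\end{enumerate}
Suppose that two plates $D,D'$ cover this set. One of them contains two of $p,a,b$. By symmetry, say that $D$ contains $a$ and a point $v\in\{p,b\}$. By Lemma~\ref{lem.chord}, $a$ is the only point of $D$ on the arc centred at $v$. The other points of this arc in $A_0$ lie in $D'$ and accumulate at $a$, so $a\in D'$. Now each of $D,D'$ contains at most one point of the arc centred at $a$. But infinitely many points of that arc belong to $B_0$. This proves (P3).

Finally, suppose that three plates $D_0,D_1,D_2$ cover $\{p\}\cup A\cup B\cup T$, with $p\in D_0$. By (P0), $D_0$ misses $T$ and at least one of $A,B$. Properties (P0)--(P3) are symmetric in $A$ and $B$, so we may assume that $D_0$ misses $B$.

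By (P3), both $D_1$ and $D_2$ meet $A_0\cup B_0$. By (P2), neither contains $T$. Since together they cover $T$, both meet $T$. The set $B_0$ lies in a plate, so (P3) also shows that $A_0\not\subset D_0$. Say that $D_1$ meets $A_0$. Then $D_1$ meets $A$ and $T$, and by (P0) it misses $B$. Hence $B\subset D_2$. As $D_2$ meets $T$, this contradicts (P1).
\end{proof}

A slight contraction allows us to replace $p$ by any nearby point.

\begin{corollary}[Link]\label{cor.link}
Consider a diamond with tips $x,x'$, and let $\eps>0$. There are non-empty compact sets $W$ and $T$ and a number $\delta>0$ such that $W$ is within $\eps$ of the two side vertices, $T\subset\ball(x',\eps)$, $\diam(W\cup T)\le1$, and for every $y\in\ball(x,\delta)$
\[
 W\subset\ball(y,1)\qquad\text{and}\qquad\tau(\{y\}\cup W\cup T)\ge4.
\]
\end{corollary}

\begin{proof}
Any shift $e(s+\cdot)$ also satisfies Lemma~\ref{lem.angle}, so we may assume that the diamond is (\ref{eq.core}), with $x=p$. We may also assume $\eps<1$. Apply Lemma~\ref{lem.clusters} with $\eps/2$. Let $W$ and $T$ be the images of its sets $A\cup B$ and $T$ under the homothety with centre $p$ and ratio $1-\delta$. Then $W\subset\ball(p,1-\delta)$. For small $\delta$ the bound on $\tau$ follows from Lemma~\ref{lem.stable}.
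\end{proof}

In a link, the point $p$ is adjacent to two of the three clusters. We now add two points which together are adjacent to all of the third cluster, but whose plates are of no help in covering it.

\begin{lemma}[Lock]\label{lem.lock}
Let $1<\sigma<2$ and $\eps>0$. There are points $q_1\in\ball(e(0),\eps)$ and $q_2\in\ball(e(\sigma),\eps)$, a compact set $Z$ within $\eps$ of $\{a,b,t\}$ with $\diam Z\le1$, and a number $\delta>0$ with the following property. If $y_0,y_1,y_2$ are within $\delta$ of $p,q_1,q_2$ respectively, then
\[
 Z\subset\bigcup_{i=0}^2\ball(y_i,1)\qquad\text{and}\qquad\tau(Z\cup\{y_0,y_1,y_2\})\ge6.
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem.angle} and~\ref{lem.cone}, the points $e(0)$ and $e(\sigma)$ are at distance more than $1$ from each other and from $p,a,b$. Apply Lemma~\ref{lem.clusters} with a parameter much smaller than $\eps$ and $\sigma-1$, and put
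\[
 q_1=w+e(-\eta),\qquad q_2=w+t_b+e(\sigma).
\]
If the parameter is small enough, $q_1$ and $q_2$ are close to $e(0)$ and $e(\sigma)$, and they are at distance more than $1$ from each other and from $\{p\}\cup A\cup B$.

Name the points of $T$ as $u_1=w$, $u_2=w+t_a$, $u_3=w+t_b$. Then
\begin{align*}
 q_1-u_1&=e(-\eta),\qquad q_1-u_2=e(0),\qquad q_2-u_3=e(\sigma),\\
 q_1-u_3&=e(-\eta)+\bigl(e(1)-e(1+\eta)\bigr),\\
 q_2-u_1&=e(\sigma)+\bigl(e(1+\eta)-e(1)\bigr),\\
 q_2-u_2&=e(\sigma)+\bigl(e(1+\eta)-e(1)\bigr)+\bigl(e(0)-e(-\eta)\bigr).
\end{align*}
The first three vectors have norm $1$. The last three have norm more than $1$: apply $f_{-\eta}$ to the first of them and $f_\sigma$ to the other two, and use (\ref{eq.mono}).

Choose points $u_i'\ne u_i$ very close to $u_i$, with $u_1',u_2'$ on the unit circle about $q_1$ and $u_3'$ on the unit circle about $q_2$. We can do this so that the three strict inequalities above and Lemma~\ref{lem.clusters}(ii) remain true for the new points. By stability we can also ensure that
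\begin{equation}\label{eq.twins}
 \tau(\{p,v_1,v_2,v_3\}\cup A\cup B)\ge4\qquad\text{whenever }v_i\in\{u_i,u_i'\}.
\end{equation}
Let $Z$ consist of $A\cup B$ and the six points $u_i,u_i'$. It has diameter at most $1$, and it is covered by the unit balls about $p,q_1,q_2$.

In any cover of $Z\cup\{p,q_1,q_2\}$, take a plate containing $q_1$ and a plate containing $q_2$. They are distinct, and they miss $\{p\}\cup A\cup B$. The first misses $u_3,u_3'$, and by Lemma~\ref{lem.chord} it contains at most one of $u_1,u_1',u_2,u_2'$. The second misses these four points and contains at most one of $u_3,u_3'$. So the other plates cover a set as in (\ref{eq.twins}), and there are at least six plates in total.

To finish, contract $Z,q_1,q_2$ towards $p$ with ratio $1-\delta$, for small $\delta$, and apply Lemma~\ref{lem.stable}.
\end{proof}

\section{Chains of diamonds}\label{sec.chains}

A \emph{chain} of length $m$ is a sequence of $m$ diamonds in which the $i$th diamond has first tip $x_{i-1}$ and second tip $x_i$. It has $3m+1$ vertices. We call it \emph{separated} if any two vertices that do not belong to a common diamond are at distance more than $1$.

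\begin{lemma}\label{lem.chain}
Given a separated chain of length $m$ and $\eps>0$, there is a compact set
\[
 X=T_0\cup\bigcup_{i=1}^m(W_i\cup T_i),
\]
where $\emptyset\ne T_i\subset\ball(x_i,\eps)$ and $W_i$ is within $\eps$ of the side vertices of the $i$th diamond, such that
\begin{enumerate}[(i)]
\item $\tau(X)\ge3m+1$;
\item $\nu(X)\le m+1$, and every independent subset of $X$ of size $m+1$ meets each of $T_0,\dots,T_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decrease $\eps$ so that balls of radius $\eps$ lie in plates, and vertices not in a common diamond are at distance more than $1+2\eps$. Put $\eps_m=\eps$. For $i=m,\dots,1$, apply Corollary~\ref{cor.link} to the $i$th diamond with $\eps_i$. This gives $W_i,T_i,\delta_i$, and we put $\eps_{i-1}=\min(\eps,\delta_i)$. Finally let $T_0=\{x_0\}$.

Add the sets $W_i\cup T_i$ to $T_0$ in the order $i=1,\dots,m$. At step $i$, Lemma~\ref{lem.glue} applies with $k=1$ and the set $T_{i-1}\subset\ball(x_{i-1},\delta_i)$. So each step increases $\tau$ by at least three, which proves (i).

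The set $X$ is the union of $m+1$ sets of diameter at most $1$, namely $T_0$ and the sets $W_i\cup T_i$. So $\nu(X)\le m+1$, and an independent set $I$ of size $m+1$ meets all of them. If $I$ meets $T_{i-1}$, then it misses $W_i$, so it meets $T_i$. Now (ii) follows by induction.
\end{proof}

Let $\rho>0$. A \emph{$\rho$-route} through $q_1,q_2$ is a separated chain that has $p,q_1,q_2$ among its tips, and whose other vertices are all at distance more than $1+\rho$ from each of $a,b,t$.

\begin{theorem}\label{thm.reduction}
Let $1<\sigma<2$ and $\rho>0$. Suppose that there is a $\rho$-route through $q_1,q_2$ for all $q_1\in\ball(e(0),\rho)$ and $q_2\in\ball(e(\sigma),\rho)$. Then there is a finite set $Y$ with
\[
 \nu(Y)\le m+1\qquad\text{and}\qquad\tau(Y)\ge3m+4,
\]
where $m$ is the length of one of these routes.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem.lock} with $\eps=\rho/2$ to get $Z,q_1,q_2,\delta$. Take a $\rho$-route through $q_1,q_2$, and let $m$ be its length. Apply Lemma~\ref{lem.chain} to it with a parameter $\eps\le\min(\delta,\rho/2)$ so small that balls of radius $\eps$ lie in plates. Let $X$ be the resulting set, and let $T,T',T''$ be its clusters at the tips $p,q_1,q_2$.

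All other points of $X$ are at distance more than $1$ from $Z$. Lemma~\ref{lem.glue} with $k=3$ gives $\tau(X\cup Z)\ge3m+4$.

An independent subset of $X\cup Z$ of size $m+2$ would have one point $z$ in $Z$ and $m+1$ points in $X\setminus\{z\}$. By Lemma~\ref{lem.chain}(ii), the latter would include a point of each of $T,T',T''$. One of these three points is at distance at most $1$ from $z$ by Lemma~\ref{lem.lock}, a contradiction. So $\nu(X\cup Z)\le m+1$.

By Lemma~\ref{lem.stable}, $X\cup Z$ has a finite subset $Y$ with the same value of $\tau$.
\end{proof}

\section{A route in the Euclidean plane}\label{sec.euclid}

\begin{proof}[Proof of Theorem~\ref{thm.front}]
Let $K$ be a disk of diameter $1$, so that the norm is Euclidean. With the standard choice of $e$ we have
\[
 t=(0,0),\quad a=(-1,0),\quad b=(-\tfrac12,-\tfrac{\sqrt3}2),\quad p=(-\tfrac32,-\tfrac{\sqrt3}2).
\]
Take $\sigma=11/6$, so that $e(\sigma)=(\cos110^\circ,\sin110^\circ)$. We define a chain of length $11$ with $x_0=p$, $x_5=q_1$ and $x_{11}=q_2$.

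Each vector $x_i-x_{i-1}$ has length $\sqrt3$; let $\psi_i$ be its direction. For $i\notin\{3,4,9,10\}$, prescribe $\psi_i$ to be exactly the value in Table~\ref{tab}. This determines all tips except $x_3$ and $x_9$. For $q_1=e(0)$ and $q_2=e(\sigma)$ we get $\|x_4-x_2\|\approx3.050$ and $\|x_{10}-x_8\|\approx3.030$, and both are less than $2\sqrt3$. Let $x_3$ be the point at distance $\sqrt3$ from $x_2$ and $x_4$ that lies to the right of the directed line $x_2x_4$. Define $x_9$ from $x_8,x_{10}$ in the same way. The whole chain depends continuously on $(q_1,q_2)$ near $(e(0),e(\sigma))$.

\begin{table}[ht]
\centering\small
\begin{tabular}{r|r|ccc}
$i$&$\psi_i$&$y_i$&$z_i$&$x_i$\\ \hline
1&$262^\circ$&$(-1.125,-1.793)$&$(-2.116,-1.654)$&$(-1.741,-2.581)$\\
2&$319^\circ$&$(-0.759,-2.772)$&$(-1.415,-3.527)$&$(-0.434,-3.718)$\\
3&$\approx16.5^\circ$&$(0.255,-2.993)$&$(0.538,-3.952)$&$(1.227,-3.227)$\\
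4&$\approx73.1^\circ$&$(1.001,-2.252)$&$(1.958,-2.544)$&$(1.732,-1.570)$\\
5&$115^\circ$&$(0.913,-0.996)$&$(1.819,-0.574)$&$(1.000,0.000)$\\
6&$60^\circ$&$(1.000,1.000)$&$(1.866,0.500)$&$(1.866,1.500)$\\
7&$81^\circ$&$(1.508,2.434)$&$(2.495,2.277)$&$(2.137,3.211)$\\
8&$138^\circ$&$(1.159,3.419)$&$(1.828,4.162)$&$(0.850,4.370)$\\
9&$\approx193.5^\circ$&$(0.124,3.681)$&$(-0.109,4.654)$&$(-0.834,3.965)$\\
10&$\approx251.5^\circ$&$(-0.635,2.985)$&$(-1.584,3.303)$&$(-1.384,2.323)$\\
11&$307^\circ$&$(-0.464,1.932)$&$(-1.263,1.330)$&$(-0.342,0.940)$
\end{tabular}
\caption{The chain for $q_1=e(0)$ and $q_2=e(\sigma)$. The side vertices of the $i$th diamond are $y_i$ and $z_i$. Coordinates are accurate to $0.001$.}\label{tab}
\end{table}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\newcommand{\dia}[4]{\draw (#1)--(#2)--(#4)--(#3)--cycle; \draw (#2)--(#3);}
\fill[gray!35] (0,0)--(-1,0)--(-0.5,-0.866)--cycle;
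\dia{-1.5,-0.866}{-1,0}{-0.5,-0.866}{0,0}
\dia{-1.5,-0.866}{-1.125,-1.793}{-2.116,-1.654}{-1.741,-2.581}
\dia{-1.741,-2.581}{-0.759,-2.772}{-1.415,-3.527}{-0.434,-3.718}
\dia{-0.434,-3.718}{0.255,-2.993}{0.538,-3.952}{1.227,-3.227}
\dia{1.227,-3.227}{1.001,-2.252}{1.958,-2.544}{1.732,-1.570}
\dia{1.732,-1.570}{0.913,-0.996}{1.819,-0.574}{1,0}
\dia{1,0}{1,1}{1.866,0.5}{1.866,1.5}
\dia{1.866,1.5}{1.508,2.434}{2.495,2.277}{2.137,3.211}
\dia{2.137,3.211}{1.159,3.419}{1.828,4.162}{0.850,4.370}
\dia{0.850,4.370}{0.124,3.681}{-0.109,4.654}{-0.834,3.965}
\dia{-0.834,3.965}{-0.635,2.985}{-1.584,3.303}{-1.384,2.323}
\dia{-1.384,2.323}{-0.464,1.932}{-1.263,1.330}{-0.342,0.940}
\draw[dashed] (1,0)--(0,0)--(-0.342,0.940);
\node[left] at (-1.5,-0.866) {$p$};
\node[above left] at (-1,0) {$a$};
\node[below right] at (-0.5,-0.866) {$b$};
\node[below right] at (0,0) {$t$};
\node[above left] at (1,0) {$q_1$};
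\node[right] at (-0.342,0.940) {$q_2$};
\end{tikzpicture}
\caption{The route and the lock (shaded). Each of the $37$ vertices is replaced by a cluster.}\label{fig}
\end{figure}

The definition of a route concerns two kinds of pairs: chain vertices not in a common diamond, and one of $a,b,t$ with a chain vertex other than $x_0,x_5,x_{11}$. From Table~\ref{tab} (see Figure~\ref{fig}), the only such pairs at distance less than $1.2$ are the following.
\[
\begin{array}{ccccccccc}
y_1y_2&y_2y_3&y_3y_4&z_5z_6&y_7y_8&y_8y_9&y_9y_{10}&y_{10}y_{11}&by_1\\ \hline
1.05&1.04&1.05&1.07&1.05&1.07&1.03&1.07&1.12
\end{array}
\]
All these distances exceed $1.02$. By continuity, the hypothesis of Theorem~\ref{thm.reduction} holds for some $\rho>0$, with routes of length $m=11$. We obtain a finite set $Y$ with $\nu(Y)\le12$ and $\tau(Y)\ge37$.
\end{proof}

\section{The general result and its proof}\label{sec.general}

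In a general norm we use long chains that are straight almost everywhere. The first lemma handles their bends, and the second lets us adjust their endpoints.

\begin{lemma}\label{lem.bend}
If the types of the diamonds of a chain lie in a closed interval of length $1$, and consecutive types differ by less than $1$, then the chain is separated.
\end{lemma}

\begin{proof}
Take two vertices not in a common diamond. Walking forward along the chain, we can write their difference as a sum of $k\ge2$ vectors $e(s)$, with all $s$ in an interval of length $2$. If $k=2$, the vertices are side vertices of consecutive diamonds, so the two values of $s$ differ by less than $2$. Apply Lemma~\ref{lem.cone}.
\end{proof}

\begin{lemma}\label{lem.adjust}
Every vector of $\R^2$ is a finite sum of vectors of the form $\pm(d(j+r)-d(j))$, with $j\in\{0,1\}$ and $|r|\le\frac12$.
\end{lemma}

\begin{proof}
These sums form a group $H$. It contains a path from $0$ to $d(\frac12)-d(-\frac12)=d(\frac32)$ and a path from $0$ to $d(\frac32)-d(\frac12)=d(\frac52)$. In the basis $e(\frac32),e(\frac52)$ these endpoints are $(1,1)$ and $(-1,2)$, so they are linearly independent.

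Extend the paths periodically to curves $\Gamma_1,\Gamma_2\subset H$. The curves run to infinity in both directions, at bounded distance from two non-parallel lines. Hence $\Gamma_1$ crosses $v+\Gamma_2$ for every $v\in\R^2$, and so $v\in H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We verify the hypothesis of Theorem~\ref{thm.reduction}. Write $(i,j)$ for the vector $ie(0)+je(1)$. Then $t=(0,0)$, $a=(-1,0)$, $b=(0,-1)$ and $p=(-1,-1)$. The lattice $\Z^2$ contains the six unit vectors $\pm(1,0),\pm(0,1),\pm(1,-1)$. Every other non-zero lattice vector is a sum of at least two terms from $\{e(l),e(l+1)\}$, for some integer $l$. By Lemma~\ref{lem.cone} and discreteness, these other vectors have norms bounded below by a constant greater than $1$.

\emph{Step 1: four rays.} Consider the following infinite chains, each of a constant type:
\[
\begin{array}{c|cccc}
 &C_1&C_2&C_3&C_4\\ \hline
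\text{first tip}&p&(1,0)&(1,0)&(-1,1)\\
\text{type}&3&4&0&1
\end{array}
\]
Together with the diamond (\ref{eq.core}), the chain $C_1$ forms a chain of type $3$ that starts at $t$. This chain and $C_2,C_3,C_4$ are separated by Lemma~\ref{lem.bend}. Their vertices are located as follows.
\begin{itemize}
\item The extended $C_1$ lies in $\{i\le0,\ j\le0\}$. Only $t,b$ have $i=0$, and only $t,a$ have $j=0$.
\item $C_2$ lies in $\{i\ge1,\ j\le0\}$. Apart from $(1,0)$, only $(1,-1)$ and $(2,-1)$ have $j\ge-1$, and only $(1,-1)$ has $i=1$.
\item $C_3$ lies in $\{i\ge1,\ j\ge0\}$. Apart from $(1,0)$, only $(2,0)$ has $j=0$, and only $(1,1)$ has $i=1$.
\item $C_4$ lies in $\{i\le-1,\ j\ge1\}$, and only $(-1,1)$ has $j=1$.
\end{itemize}
So exactly six pairs of vertices not in a common diamond are at distance at most $1$. Two are intended: $t$ with $(1,0)$, and $t$ with $(-1,1)$. The other four are
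\[
 \{t,(1,-1)\},\quad\{b,(1,-1)\},\quad\{a,(-1,1)\},\quad\{(2,0),(2,-1)\}.
\]

Take a small $\theta>0$ and put $\sigma=2-\theta$. Give the first diamond of $C_2$ the type $4+\theta$ and the first diamond of $C_3$ the type $2\theta$, and let $C_4$ start at $e(\sigma)$. All other diamonds keep their types. As $\theta\to0$, the displacement of the vertices tends to zero uniformly. Up to sign, the differences of the four unwanted pairs become
\begin{gather*}
 e(4+\theta)-e(3),\qquad e(0)+\bigl(e(1)-e(1+\theta)\bigr),\\
 e(3)-e(2-\theta),\qquad e(6+2\theta)-e(5+\theta).
\end{gather*}
All have norm more than $1$. For the second, apply $f_0$ and (\ref{eq.mono}); for the others, use Lemma~\ref{lem.angle}.

Fix a sufficiently small $\theta$. Then for some $\rho\in(0,1)$, all pairs of vertices not in a common diamond, except the two intended ones, are at distance more than $1+3\rho$. Now let $q_1\in\ball(e(0),\rho)$ and $q_2\in\ball(e(\sigma),\rho)$. Translate $C_2$ and $C_3$ to start at $q_1$, and $C_4$ to start at $q_2$. We have shown:
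\begin{enumerate}
\item[$(*)$] among the vertices of the four rays and of the diamond (\ref{eq.core}), all pairs not in a common diamond, except $\{t,q_1\}$ and $\{t,q_2\}$, are at distance more than $1+\rho$.
\end{enumerate}

\emph{Step 2: joining the rays.} Let $L$ be a large integer. A \emph{run} is a sequence of consecutive diamonds of one type. We build a chain from $p$ in two parts:
\begin{itemize}
\item the first part has runs of types $3,4,5,6,7$ and lengths $2L,L,L,L,2L$, followed by one diamond of type $7+\theta$;
\item the second part has one diamond of type $2\theta$, followed by runs of types $0,1,2,3,4$ and lengths $2L,L,L,L,2L$.
\end{itemize}
Within each part, between the runs of types $l$ and $l+1$ we insert one diamond of type $l+\frac12$, called a \emph{corner}. Since
\[
 2d(0)+d(1)+d(2)+d(3)+2d(4)=0,
\]
the vector from the beginning to the end of each part does not depend on $L$.

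Modulo $6$, each part has runs of types $0,1,3,4$. For $j\in\{0,1\}$, changing the type of one diamond from $j$ to $j+r$ moves the end of the part by $d(j+r)-d(j)$. Changing a type from $j+3$ to $j+3+r$ moves it by the opposite vector. By Lemma~\ref{lem.adjust}, a number of such changes that is independent of $L$, each with $|r|\le\frac12$, makes the first part end at $q_1$ and the second at $q_2$. We make these changes at pairwise non-consecutive diamonds, within a bounded number of steps of the middles of the runs.

The resulting chain leaves $p$ along $C_1$ and arrives at $q_1$ along $C_2$ reversed. It then leaves $q_1$ along $C_3$ and arrives at $q_2$ along $C_4$ reversed.

\emph{Step 3: the chain is a route.} Let $P$ be the closed polygonal path from the origin with successive edges
\[
 2d(3),\ d(4),\ d(5),\ d(6),\ 2d(7),\quad 2d(0),\ d(1),\ d(2),\ d(3),\ 2d(4).
\]
Its second half is the convex pentagon with vertices $(0,0)$, $(2,2)$, $(1,4)$, $(-1,5)$, $(-2,4)$. Its first half is the reflection of this pentagon in the origin. The two pentagons meet only at the origin. Thus any two edges of $P$ are either disjoint, or share only an endpoint and leave it in different directions.

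Each diamond of a run corresponds to one step along an edge of the dilated path $LP$, and it stays at a distance from that step which is bounded independently of $L$. Hence there is a constant $M$, independent of $L$, with the following property. If two vertices of the chain are at distance at most $2$, then either
\begin{enumerate}[(a)]
\item each belongs to a diamond within $M$ steps of one of the tips $p,q_1,q_2$; or
\item both belong to a stretch of $M$ consecutive diamonds.
\end{enumerate}
We can also require that every vertex at distance at most $2$ from $a$, $b$ or $t$ is as in (a).

Let $L$ be large. The diamonds within $2M$ steps of $p,q_1,q_2$ belong to the four rays, so $(*)$ applies to them. Any other stretch of $M$ consecutive diamonds deviates from a run only by at most one corner, or by changed diamonds near the middle of a single run. Its types therefore lie in an interval of length $1$, and consecutive types differ by at most $\frac12$. Such a stretch is separated by Lemma~\ref{lem.bend}.

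So the chain is a $\rho$-route through $q_1,q_2$. Theorem~\ref{thm.reduction} gives a finite set $Y$ with $\tau(Y)\ge3\nu(Y)+1$, and we take $\F=\{K+y:y\in Y\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.dense}]
Let $K$ and $Y$ be as in the last proof, or as in the proof of Theorem~\ref{thm.front}. Assume that the origin is interior to $K$. By Lemma~\ref{lem.stable} there is $\lambda>1$ with $\tau(\lambda^{-1}Y)\ge\tau(Y)$. So if $K\subset K'\subset\lambda K$, the family $\{K'+y:y\in Y\}$ has piercing number at least $\tau(Y)$ and packing number at most $\nu(Y)$.

Every convex body sufficiently close to $K$ has a homothetic copy $K'$ of this kind, and $\alpha$ is invariant under homotheties. Thus $\alpha\ge\tau(Y)/\nu(Y)$ on a neighbourhood of $K$. It remains to recall that smooth strictly convex bodies are dense, both among all convex bodies and among the centrally symmetric ones.
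\end{proof}

We close by comparing these results with the known upper bounds. Together with the theorem of Dumitrescu and Jiang \cite{DJ}, Theorem~\ref{thm.main} gives
\[
 3<\alpha(K)\le4
\]
for every strictly convex centrally symmetric body $K$. Our proof gives no uniform lower bound on $\alpha(K)-3$, because the length of the route depends on the norm. For congruent disks, (\ref{eq.question}) holds when $\nu\le2$ by \cite{HD,KNPS}, so the least packing number at which it fails lies between $3$ and $12$.

\end{document}
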